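\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
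\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rd}{{\rm d}}
\newcommand{\Univ}{{\rm Univ}}
\newcommand{\Ch}{{\rm Ch}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Nonlinear varieties of minimal rational tangents]{Nonlinear varieties of minimal rational tangents determine the minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a local biholomorphic map between uniruled projective manifolds which preserves nonlinear varieties of minimal rational tangents (VMRT) sends minimal rational curves to minimal rational curves. Nothing is assumed about the Gauss map or the Picard number. It follows that on a nonsingular equivariant compactification of any symmetric space, reductive or not, a nonlinear VMRT is nonsingular and the minimal rational curves are orbit-closures of 1-parameter subgroups. We also show that nonlinearity does not imply Gauss-nondegeneracy in general: there are nonsingular equivariant compactifications of unipotent groups whose VMRT is nonlinear and has Gauss fibers of any prescribed positive dimension.
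\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. Open sets are Euclidean open sets unless they are called Zariski-open. A general point of an irreducible analytic set is a point outside a proper closed analytic subset, taken to be algebraic when the data are algebraic.

\medskip
The theory of varieties of minimal rational tangents studies a uniruled projective manifold through a differential geometric structure defined near a general point (see \cite{Hw01} for an introduction). Let us recall this structure.

\begin{definition}\label{d.vmrt}
Let $X$ be a nonsingular projective variety.
\begin{itemize}
\item[(i)] Let $\sK$ be an irreducible component of ${\rm RatCurves}(X)$, with universal $\BP^1$-bundle $\rho:\Univ_\sK\to\sK$ and evaluation $\mu:\Univ_\sK\to X$. It is a {\em family of minimal rational curves} if $\sK_x:=\mu^{-1}(x)$ is nonempty and projective for general $x$.
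\item[(ii)] The closure $\sC\subset\BP TX$ of the set of tangent directions of general members of $\sK$ is the {\em VMRT-structure} of $\sK$. Its fiber $\sC_x\subset \BP T_xX$ at a general point is the {\em VMRT}.
\item[(iii)] As $\sC$ is irreducible, either every component of the VMRT is a linear subspace or none is. In the second case the VMRT is {\em nonlinear}. It is {\em Gauss-nondegenerate} if its Gauss map is generically finite over its image.
\end{itemize}
\end{definition}

To pass from this local structure back to the geometry of $X$, one has to recover the curves from their tangent directions. This is the first step in the Cartan--Fubini type extension theorem of Hwang and Mok \cite{HM01}, and it takes the following form (see \cite[Propositions 4 and 8]{HM04}).

\begin{theorem}\label{t.HM}
A local biholomorphic map which identifies two VMRT-structures with Gauss-nondegenerate VMRT sends germs of general minimal rational curves to germs of minimal rational curves.
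\end{theorem}

Some hypothesis is needed, since every local biholomorphic map of $\BP^n$ preserves the VMRT-structure of lines. For nonlinear VMRT with degenerate Gauss map, Hwang and Mok introduced the Cauchy subvarieties and used them to treat algebraic correspondences between Fano manifolds of Picard number 1 \cite[Proposition 16]{HM04}. Two questions are left. {\em Does a nonlinear VMRT-structure always determine the curves? Is a nonlinear VMRT always Gauss-nondegenerate?}

These questions are at the center of the recent work \cite{HL} of Hwang and Li. Following them, a {\em symmetric space} is a quotient $G/H$, where $G$ is a connected linear algebraic group, not necessarily reductive, and $H$ is an open subgroup of the fixed group of an involution of $G$. It is of type $({\bf G})$ if it is a simple group with the two-sided action, and of type $({\bf S})$ if $G$ is simple. An {\em equivariant compactification} is a projective $G$-variety containing $G/H$ as an open orbit, and $o$ denotes the point $[H]$. Hwang and Li ask when the minimal rational curves on it are orbit-closures of 1-parameter subgroups, as they are for wonderful compactifications by \cite{BF} and \cite{BKP}. They prove that this holds when the VMRT is Gauss-nondegenerate, verify that hypothesis in type $({\bf G})$ for compactifications other than projective space, and leave type $({\bf S})$ open.

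Our main result answers the first question affirmatively.

\begin{theorem}\label{t.main1}
Let $X$ and $X'$ be nonsingular projective varieties with families of minimal rational curves $\sK$ and $\sK'$, and assume that the VMRT of $\sK$ is nonlinear. Let $\varphi:U\to U'$ be a biholomorphic map between open subsets of $X$ and $X'$ whose differential sends $\sC|_U$ onto $\sC'|_{U'}$. Then $\varphi$ sends germs of general members of $\sK$ to germs of members of $\sK'$.
\end{theorem}

Applying it to the geodesic symmetries, we obtain the following for all symmetric spaces at once.

\begin{theorem}\label{t.main2}
Let $X$ be a nonsingular equivariant compactification of a symmetric space $G/H$, and let $\sK$ be a family of minimal rational curves on $X$ with nonlinear VMRT. Then
\begin{itemize}
\item[(i)] every member of $\sK$ through $o$ is the closure of a geodesic of the canonical connection, hence of an orbit of a 1-parameter subgroup of $G$; and
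\item[(ii)] the VMRT $\sC_o$ is nonsingular, and in particular Gauss-nondegenerate.
\end{itemize}
\end{theorem}

Lines on $\BP^n$, viewed as a toric variety, show that (i) fails for linear VMRT. In the two irreducible types the linear case is easy to handle, and we get the conclusions expected in \cite{HL}.

\begin{corollary}\label{c.simple}
Let $X$ be a nonsingular equivariant compactification of a symmetric space of type $({\bf G})$ or $({\bf S})$, not biregular to projective space. For any family of minimal rational curves on $X$, the members through $o$ are orbit-closures of 1-parameter subgroups, and each component of $\sC_o$ is the closure of an orbit of the identity component $H^0$ of $H$.
\end{corollary}

One might suspect that Theorem \ref{t.main1} holds simply because the second question has a positive answer. It does not, even for almost homogeneous manifolds.

\begin{theorem}\label{t.main3}
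For each integer $r\geq1$, there exist a unipotent group $G$, a nonsingular projective $G$-variety $X$ containing $G$ as an open orbit, and a family of minimal rational curves on $X$ such that
\begin{itemize}
\item[(i)] the VMRT is irreducible and nonlinear of dimension $11r$, and the general fibers of its Gauss map have dimension $r$; and
\item[(ii)] general members of the family are not orbit-closures of 1-parameter subgroups of $G$.
\end{itemize}
\end{theorem}

Singular VMRT were found in \cite{HK} and \cite{CD}, but we know of no earlier example that is nonlinear and Gauss-degenerate. The varieties in Theorem \ref{t.main3} have large dimension and are not claimed to be Fano. We do not know whether the second question has a positive answer for Fano manifolds of Picard number 1.

The paper is organized as follows. Section \ref{s.review} recalls the results on tangent morphisms (\ref{ss.tangent}) and Cauchy subvarieties (\ref{ss.cauchy}) that we use. Theorem \ref{t.main1} is proved in Section \ref{s.main}. There we continue $\varphi$ analytically along a general minimal rational curve and study the minimal rational curves joining one point of the image to the others. They form a complete family inside a Gauss fiber, and nonlinearity forces this family to be constant. Section \ref{s.symmetric} deals with symmetric spaces. In Section \ref{s.ruling} we derive Theorem \ref{t.main3} from a statement about polynomial rings, Lemma \ref{l.technical}, whose proof occupies Section \ref{s.system}.

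\section{Review of results on minimal rational curves}\label{s.review}

In this section $\sK$ is a family of minimal rational curves of anticanonical degree $p+2$ on a nonsingular projective variety $X$ of dimension $n$.

\subsection{Tangent morphisms}\label{ss.tangent}
A member with normalization $f:\BP^1\to X$ is {\em free} if $f^*TX$ is nef. In that case $\sK$ is nonsingular at $[f]$ with tangent space $H^0(f^*TX)/H^0(T\BP^1)$, and $\mu$ is a submersion along $\rho^{-1}([f])$. The member is {\em standard} if
$$f^*TX\cong\sO(2)\oplus\sO(1)^{p}\oplus\sO^{n-1-p}.$$
The {\em positive part} of $f^*TX$ is the sum of the summands of positive degree. Since $f^*TX$ always has a summand of degree at least 2, a free member is standard as soon as its positive part has rank at least $p+1$.

In the next proposition, (i) and (iii) can be found in \cite[Section 1]{Hw01}, and (ii) combines \cite[Theorems 3.3 and 3.4]{Ke} with \cite[Theorem 1]{HM04}.

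\begin{proposition}\label{p.tangent}
The morphism $\mu$ is proper over a nonempty Zariski-open subset of $X$ whose points $x$ have the following properties.
\begin{itemize}
\item[(i)] All members through $x$ are free, and $\sK_x$ is nonsingular of pure dimension $p$. For $y\neq x$, only finitely many members contain both $x$ and $y$.
\item[(ii)] The members through $x$ are immersed at $x$, and only finitely many of them are singular at $x$. Taking tangent directions defines a finite birational morphism $\tau_x:\sK_x\to\sC_x$.
\item[(iii)] General members of each component of $\sK_x$ are standard, and $\tau_x$ is an immersion at every standard member.
\end{itemize}
\end{proposition}

We write $\tau:\Univ_\sK\dashrightarrow\sC$ for the resulting birational map, and $\sF$ for the foliation on a Zariski-open subset of $\sC$ that corresponds to the fibers of $\rho$.

\subsection{Cauchy subvarieties}\label{ss.cauchy}
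Let $\pi:\sC\to X$ be the projection. Define a distribution $\sP$ at general points $\alpha\in\sC_x$ by $\sP_\alpha=(\rd_\alpha\pi)^{-1}(T_\alpha\widehat\sC_x)$, where $T_\alpha\widehat\sC_x\subset T_xX$ is the affine tangent space. Its Cauchy characteristic $\Ch(\sP)$ is a foliation which depends only on the subvariety $\sC\subset\BP TX$. The closure $\Gamma_\alpha\subset\sC_x$ of the Gauss fiber through a general $\alpha$ is a linear subspace. Denote its dimension by $d-1$. The following is from \cite[Propositions 4, 5, 8, 9 and 13]{HM04}.

\begin{proposition}\label{p.cauchy}
Let $\alpha\in\sC$ be general and put $x=\pi(\alpha)$.
\begin{itemize}
\item[(i)] We have $\sF\subset\Ch(\sP)$.
\item[(ii)] There is an irreducible projective variety $S_\alpha\subset X$ of dimension $d$, the {\em Cauchy subvariety}, such that the leaf of $\Ch(\sP)$ through $\alpha$ is dense in the projectivized tangent bundle of the smooth locus of $S_\alpha$. It is nonsingular at $x$ and $\BP T_xS_\alpha=\Gamma_\alpha$.
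\item[(iii)] If the VMRT is nonlinear, the closures of the general Gauss fibers of a component of $\sC_x$ have no common point. Consequently, a general one avoids any given finite subset of $\sC_x$.
\end{itemize}
\end{proposition}

\begin{notation}\label{n.cauchy}
Let $\sW=\Univ_\sK\times_\sK\Univ_\sK$ be the space of members with two marked points. For general $\alpha$, let $\widetilde\Gamma_\alpha\subset\sK_x$ be the proper transform of $\Gamma_\alpha$, and let $\sW_\alpha\subset\sW$ be the $\BP^1$-bundle of pairs whose first entry is in $\widetilde\Gamma_\alpha$. By Propositions \ref{p.tangent} (i) and \ref{p.cauchy}, evaluation at the second point is a generically finite surjective morphism
$$e_\alpha:\sW_\alpha\to S_\alpha .$$
Thus the $S_\alpha$ move in an algebraic family, and $\alpha\mapsto[S_\alpha]$ is a dominant rational map $\varpi:\sC\dashrightarrow\sM$ to a subvariety of the Chow variety. Its general fibers are the closures of the leaves of $\Ch(\sP)$. Let
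$$\sI\subset\sM\times X\quad\mbox{and}\quad\sJ\subset\sM\times X\times X$$
be the closures of the sets of general Cauchy subvarieties with one and two marked points, respectively. Both are irreducible, and $(\varpi,\pi):\sC\dashrightarrow\sI$ is dominant with general fibers $\Gamma_\alpha$.
\end{notation}

\section{Recovering minimal rational curves from their tangents}\label{s.main}

We need three lemmata, in each of which the VMRT is assumed to be nonlinear. The first says that two general points of a Cauchy subvariety lie on exactly one member of $\sK$ contained in it.

\begin{lemma}\label{l.chord}
For general $\alpha\in\sC_x$, the morphism $e_\alpha$ is birational, and over a neighborhood of $x$ it is the blow-up of $S_\alpha$ at $x$. Consequently, the map
$$\epsilon:\sW\dashrightarrow\sJ,\qquad(a,b)\mapsto(\varpi(\tau(a)),\mu(a),\mu(b))$$
is birational.
\end{lemma}

\begin{proof}
The morphism $\tau_x:\widetilde\Gamma_\alpha\to\Gamma_\alpha$ is finite and birational onto a projective space, so it is an isomorphism. By Propositions \ref{p.tangent} (ii) and \ref{p.cauchy} (iii), no member of $\widetilde\Gamma_\alpha$ is singular at $x$. Therefore the scheme $e_\alpha^{-1}(x)$ is the diagonal section of $\sW_\alpha$, and $e_\alpha$ lifts to the blow-up of $S_\alpha$ at $x$. The lift maps this section isomorphically onto the exceptional divisor $\BP T_xS_\alpha$, and maps the rulings transversally to it. So it is biholomorphic near the section. The first statement follows because $e_\alpha$ is proper. The second follows because $\epsilon$ restricts to $e_\alpha$ on the general fibers over $\sI$.
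\end{proof}

The second lemma says that a general point $x$ is determined by a germ of the family of Cauchy subvarieties through it. It is a field-theoretic form of \cite[Proposition 14]{HM04}.

\begin{lemma}\label{l.jet}
Choose $t_1,\ldots,t_a\in\C(\sM)$ forming a transcendence basis of $\C(\sI)$ over $\C(X)$, and let $D_1,\ldots,D_a$ be the derivations of $\C(\sI)$ over $\C(X)$ with $D_it_j=\delta_{ij}$. Then the smallest subfield of $\C(\sI)$ containing $\C(\sM)$ and stable under all $D_i$ is $\C(\sI)$.
\end{lemma}

\begin{proof}
Suppose this subfield is proper. Then there is an irreducible subvariety of $\sI\times\sI$, different from the diagonal and dominating both factors, on which the two pull-backs of each element of the subfield agree. Take a general point of it. It has the form $((m,x),(m,y))$ with $x\neq y$.

Near $m$, the fibers $\sI_x$ and $\sI_y$ of $\sI\to X$ are submanifolds of $\sM$ with coordinates $t_1,\ldots,t_a$. Let $f$ be one of the coordinate functions of an affine chart of $\sM$. The Taylor coefficients at $m$ of $f|_{\sI_x}$ and $f|_{\sI_y}$ are given by the values of the iterated derivatives $D_{i_1}\cdots D_{i_k}f$ at $(m,x)$ and $(m,y)$. These agree, so $\sI_x$ and $\sI_y$ have the same germ at $m$.

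Hence $y\in S_\beta$ for all $\beta$ in a nonempty open subset of $\sC_x$. As $e_\beta$ is surjective, each such $\Gamma_\beta$ contains a tangent direction of one of the finitely many members joining $x$ to $y$. This contradicts Proposition \ref{p.cauchy} (iii).
\end{proof}

The third lemma is a variant of Zak's theorem on the finiteness of the Gauss map \cite[I.2.8]{Za}.

\begin{lemma}\label{l.zak}
Let $\alpha\in\sC_x$ be general. Let $g:B\to\widetilde\Gamma_\alpha$ be a morphism from an irreducible complete curve, whose image contains $\tau_x^{-1}(\alpha)$. If $\tau_x$ is an immersion at every point of $g(B)$, then $g$ is constant.
\end{lemma}

\begin{proof}
Put $V=T_xX$ and $L=\tau_x^*\sO(1)$, an ample line bundle. Where $\tau_x$ is an immersion, the affine tangent spaces form a subbundle $\widehat T$ of the trivial bundle with fiber $V$, and the second fundamental form is a holomorphic section of
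$${\rm Sym}^2\widehat T^*\otimes(V/\widehat T)\otimes L^{-1}.$$
This section is nonzero at $\tau_x^{-1}(\alpha)$ by nonlinearity. Along $g(B)$ the subspace $\widehat T\subset V$ is constant, so $g^*L^{-1}$ has a nonzero section. This is possible only when $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main1}]
Objects attached to $\sK'$ are marked with a prime. The VMRT of $\sK'$ is nonlinear, and the numbers $n,p,d$ are the same on both sides. The induced map $\varphi_*:\sC|_U\to\sC'|_{U'}$ sends $\Ch(\sP)$ to $\Ch(\sP')$. We have to show that it sends $\sF$ to $\sF'$.

It suffices to work near a general point of $\sC|_U$ whose image in $\sC'$ is also general. So we may assume that Proposition \ref{p.tangent} holds at all points of $U$ and $U'$. Choose a small ball $O\subset\sK$ of standard members, a trivialization $\rho^{-1}(O)=O\times\BP^1$ and a disc $\BD\subset\BP^1$, such that $\tau$ maps $O\times\BD$ biholomorphically onto a neighborhood of the chosen point. Put
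$$\psi:=\varphi_*\circ\tau:O\times\BD\to\sC'.$$
By Proposition \ref{p.cauchy} (i), each arc $\psi(k,\BD)$ lies in a leaf of $\Ch(\sP')$. Thus $\varpi'(\psi(k,s))=m(k)$ for a holomorphic map $m:O\to\sM'$.

\medskip
{\em Step 1. The map $\varphi\circ\mu$ extends to a meromorphic map $\Psi:O\times\BP^1\dashrightarrow X'$.}

Regard $\C(\sI')$ as a subfield of $\C(\sC')$. Let $\mathbb E$ consist of those $f\in\C(\sI')$ for which $\psi^*f$ extends meromorphically to $O\times\BP^1$. This is a subfield, and it contains $\C(\sM')$ because the pull-back of a function on $\sM'$ depends only on $k$.

Take $t_i$ and $D_i$ as in Lemma \ref{l.jet} for $\sK'$. Let $\rd_\mu$ be the relative differential of the submersion $\mu:O\times\BP^1\to X$. For $f\in\mathbb E$, the identity $\pi'\circ\psi=\varphi\circ\mu$ gives
$$\rd_\mu(\psi^*f)=\sum_{i=1}^a\psi^*(D_if)\,\rd_\mu(\psi^*t_i)\quad\mbox{ on }O\times\BD.$$
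All the relative forms in this equation extend meromorphically to $O\times\BP^1$, and the $\rd_\mu(\psi^*t_i)$ are generically independent. By Cramer's rule the coefficients extend as well, so $D_if\in\mathbb E$. Lemma \ref{l.jet} gives $\mathbb E=\C(\sI')\supset\C(X')$, which proves the assertion.

Note that wherever $\Psi$ is holomorphic, the identity theorem gives
\begin{equation}\label{e.kernel}
{\rm Ker}(\rd\mu)\subset{\rm Ker}(\rd\Psi).
\end{equation}

\medskip
{\em Step 2. The chords of the curve $\Psi(k,\BP^1)$.}

Consider the meromorphic map
$$\theta:O\times\BD\times\BP^1\dashrightarrow\sM'\times X'\times X',\qquad(k,s,t)\mapsto(m(k),\Psi(k,s),\Psi(k,t)).$$
Its values lie in $\sJ'$ for $t\in\BD$, hence for all $t$. For $t\in\BD$ it has the same rank as $\epsilon$, because $\varphi$ is biholomorphic and $\varphi_*$ identifies the two Cauchy foliations. So its image is Zariski-dense in $\sJ'$, by Lemma \ref{l.chord}.

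Thus $\chi:=(\epsilon')^{-1}\circ\theta$ is a meromorphic map to a projective compactification of $\sW'$. Evaluation at the first point, $\sW'\to X'$, is proper over $U'$, and $\Psi(k,s)\in U'$. It follows that $\chi$ takes its values in $\sW'$.

The indeterminacy loci of $\Psi$ and $\chi$ have codimension at least 2. So for general $(k,s)\in O\times\BD$, the map $\Psi$ is holomorphic near $\{k\}\times\BP^1$ and $\chi$ is holomorphic near $\{(k,s)\}\times\BP^1$. Fix such a point and put $\alpha'=\psi(k,s)$ and $x'=\Psi(k,s)$. For general $t$, we have $\chi(k,s,t)=e_{\alpha'}^{-1}(\Psi(k,t))$. The first entry of $\chi(k,s,t)$ therefore defines a morphism
$$g:\BP^1\to\widetilde\Gamma_{\alpha'}\subset\sK'_{x'}$$
such that the member $g(t)$ passes through $\Psi(k,t)$. The arc $\Psi(k,\BD)$ has direction $\alpha'$ at $x'$, and $e_{\alpha'}$ is the blow-up near $x'$. Hence $g(s)=(\tau'_{x'})^{-1}(\alpha')$. In particular, $g(s)$ is standard.

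\medskip
{\em Step 3. The member $g(t)$ is standard for every $t\neq s$.}

Let $f=\mu(k,\cdot):\BP^1\to X$. Write $\chi(k,s,t)=([f'],s',t')$, with $f':\BP^1\to X'$ and $s',t'\in\BP^1$. Let $w$ be any vector in the fiber at $s$ of the positive part of $f^*TX$. There is a section $\nu$ of $f^*TX$ with $\nu(s)=w$ and $\nu(t)=0$. It defines a tangent vector to $O\times\BD\times\BP^1\subset\sW$ at $(k,s,t)$, which the two evaluation maps send to $w$ and $0$.

By (\ref{e.kernel}), the image of this vector under $\rd\chi$ is sent to $\rd\varphi(w)$ and $0$ by the two evaluation maps of $\sW'$. This means that there is a section $\nu'$ of $f'^*TX'$ with
$$\nu'(s')\in\rd\varphi(w)+\rd f'(T_{s'}\BP^1)\quad\mbox{and}\quad\nu'(t')\in\rd f'(T_{t'}\BP^1).$$
Let $\omega\in H^0(\BP^1,f'^*T^*X')$. Then $\omega\circ\rd f'=0$, since $\BP^1$ has no holomorphic 1-forms, and the function $\omega(\nu')$ is constant. Comparing its values at $s'$ and $t'$ gives $\omega(\rd\varphi(w))=0$.

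As $f'$ is free, the common kernel of all such $\omega$ is the positive part of $f'^*TX'$. Its fiber at $s'$ thus contains all the vectors $\rd\varphi(w)$, which form a space of dimension $p+1$. So $f'$ is standard.

\medskip
By Steps 2 and 3 and Proposition \ref{p.tangent} (iii), the morphism $\tau'_{x'}$ is an immersion along $g(\BP^1)$. Lemma \ref{l.zak} shows that $g$ is constant. Therefore $\Psi(k,\BP^1)$ lies on a single member of $\sK'$, and the theorem follows.
\end{proof}

\section{Equivariant compactifications of symmetric spaces}\label{s.symmetric}

The following observation will be used here and in the next section.

\begin{lemma}\label{l.exp}
Let $x$ be as in Proposition \ref{p.tangent}, let $Y$ be a component of $\sK_x$, and put
$$\widehat Y=\{(\beta,v)\mid\beta\in Y,\ 0\neq v\in T_xX,\ [v]=\tau_x(\beta)\}.$$
Suppose that there is a holomorphic germ $E:(T_xX,0)\to(X,x)$ such that, for each $y=(\beta,v)\in\widehat Y$, the germ $w\mapsto E(wv)$ extends to a normalization $f_y:(\BP^1,0)\to(X,x)$ of the marked curve $\beta$. Then $\tau_x$ is an immersion on $Y$.
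\end{lemma}

\begin{proof}
A projective coordinate on $\BP^1$ is determined by its 2-jet, so $f_y$ depends holomorphically on $y$. A vector in ${\rm Ker}(\rd\tau_x)$ lifts to a tangent vector of $\widehat Y$ along which $v$ is stationary. The corresponding section of $f_y^*TX$ vanishes near $w=0$, hence everywhere. So the vector is zero.
\end{proof}

Let $M=G/H$ be a symmetric space with involution $\sigma$, and let $\fg=\fh+\fm$ be the eigenspace decomposition, so that $\fm=T_oM$. We recall two facts from \cite[Chapter XI, Section 3]{KN}. The symmetry $\iota(gH)=\sigma(g)H$ has differential $-1$ at $o$. The canonical connection $\nabla$ is invariant under $G$ and $\iota$, and its geodesics through $o$ are the curves $z\mapsto\exp(zv)\cdot o$ with $v\in\fm$.

\begin{proof}[Proof of Theorem \ref{t.main2}]
The connected group $G$ preserves $\sK$. So Proposition \ref{p.tangent} holds at every point of $M$, and $\sC|_M=G\times_H\sC_o$. Since $-1$ acts trivially on $\BP\fm$, the symmetry $\iota$ preserves $\sC|_M$. By Theorem \ref{t.main1}, it preserves $\sF$.

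The foliation $\sF$ is defined on a $G$-stable Zariski-open subset of $\sC|_M$, hence at general points of $\sC_o$, and $\iota$ fixes these points. So $\iota$ preserves the germ at $o$ of a general member through $o$. Parametrize this germ by $c(z)$ with $\iota(c(z))=c(-z)$. The vector $\nabla_{\dot c}\dot c(0)$ is then fixed by $\rd_o\iota=-1$, so it vanishes. By homogeneity and continuity, $\dot c\wedge\nabla_{\dot c}\dot c$ vanishes at every point of $M$ on every member. This proves (i).

By (i), a branch at $o$ of a member is determined by its tangent direction, so $\tau_o$ is injective. To see that it is an immersion, fix a component $Y$ of $\sK_o$ and let $y=(\beta,v)\in\widehat Y$. The Zariski closure $T_v$ of $\exp(\C v)$ preserves the curve $\beta$. Its Lie algebra lies in $\fm$, because $\sigma$ acts on $T_v$ by inversion. Hence
\begin{equation}\label{e.dim1}
\dim T_v=\dim(T_v\cdot o)=1.
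\end{equation}
The geodesic parameter $z$ is a local coordinate at the marked point of the normalization $\BP^1$. Let $w$ be the projective coordinate with $w=z+O(z^3)$. The vector field on $\BP^1$ induced by $v$ is holomorphic, so it has the form
$$\frac{\partial}{\partial z}=(1-\kappa(y)w^2)\frac{\partial}{\partial w}$$
for a holomorphic function $\kappa$ on $\widehat Y$.

Fix a faithful representation of $G$ and put $Q(v)={\rm tr}(v^2)$. If $\kappa(y)\neq0$, the vector field has two simple zeros. Then $T_v$ is a 1-dimensional torus, and $2\sqrt{\kappa(y)}$ is the value at $v$ of the differential of a nontrivial character. The eigenvalues of $v$ are therefore rational multiples of $\sqrt{\kappa(y)}$, not all zero, and $\kappa(y)/Q(v)$ is a rational number. A holomorphic function with rational values on a connected set is constant. So $\kappa(y)=bQ(v)$ on $\widehat Y$ for some constant $b$, possibly zero.

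Integrating, we get $z=\sum_{j\geq0}\kappa^jw^{2j+1}/(2j+1)$. Thus Lemma \ref{l.exp} applies with
$$E(v)=\exp\Big(\sum_{j\geq0}\frac{(bQ(v))^j}{2j+1}\,v\Big)\cdot o.$$
Hence $\tau_o$ is an embedding and $\sC_o$ is nonsingular. It is Gauss-nondegenerate by Lemma \ref{l.zak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.simple}]
Let $Z$ be a component of $\sC_o$. It is $H^0$-stable.

Suppose first that $Z$ is nonlinear. Theorem \ref{t.main2} gives the assertion on the curves. By (\ref{e.dim1}), each nonzero vector in the cone over $Z$ is nilpotent or is tangent to a 1-dimensional torus.

Suppose next that $Z=\BP\fm'$ is linear. As $X$ is not projective space, $\fm'\neq\fm$ by \cite{CMS} (see \cite[Proposition 10]{HM04}). So $\fm$ is a reducible $H^0$-module. This happens only in the Hermitian case, where $\fm=\fm^+\oplus\fm^-$ with $\fm^\pm$ irreducible, and a central torus $\C^*\subset H^0$ acts on $\fm^\pm$ by opposite nontrivial characters. Then $\fm'=\fm^\pm$ consists of nilpotent elements. The torus acts trivially on $Z$, hence on the corresponding component of $\sK_o$, and it acts nontrivially on each member of that component. So each such member is the closure of a $\C^*$-orbit.

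In both cases we finish as in \cite[Corollary 4.2]{HL}. By \cite{KR}, there are finitely many nilpotent $H^0$-orbits in $\fm$, and every semisimple element of $\fm$ is $H^0$-conjugate into a fixed Cartan subspace. That subspace is the Lie algebra of a torus, which has only countably many 1-dimensional subtori. So $Z$ is a countable union of $H^0$-orbits, and one of them is dense.
\end{proof}

\section{Minimal rational curves with Gauss-degenerate VMRT}\label{s.ruling}

We change notation for the rest of the paper. Let $A$ be a polynomial ring in $n$ variables and put $M=\Spec A$. Let $c$ and $\bar c=1/c$ be the standard coordinates on $\BP^1$. The derivations $\partial=\rd/\rd c$ and $\bar\partial=\rd/\rd\bar c=-c^2\partial$ of $A[c^{\pm1}]$ have kernel $A$.

\begin{definition}\label{d.ruling}
A {\em ruling of rank $s$} on $M$ is a pair of presentations as polynomial rings
$$A[c]=\C[c,u_1,\ldots,u_{n-s},v_1,\ldots,v_s],\qquad A[\bar c]=\C[\bar c,\bar u_1,\ldots,\bar u_{n-s},\bar v_1,\ldots,\bar v_s]$$
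with the following properties.
\begin{itemize}
\item[(1)] For each $k\geq0$, the elements of $A[c^{\pm1}]$ of degree at most $k$ in $v$ are exactly those of degree at most $k$ in $\bar v$. Denote this space by $F_k$.
\item[(2)] $\partial F_k\subset F_{k+1}$ for all $k$.
\item[(3)] For each point $(c,u,v)$ with $v\neq0$, there is $P\in A$ which is nonzero at this point, is homogeneous of some degree $k>0$ in $v$, and equals $\partial h$ for some $h\in A[c]\cap F_{k-1}$. The same holds in the barred chart.
\end{itemize}
Let $J$ be the matrix of the coefficients of $v_1,\ldots,v_s$ in $\partial u_1,\ldots,\partial u_{n-s}$. The {\em defect} of the ruling is $s$ minus the rank of $J$ at a general point.
\end{definition}

For each $b\in\BP^1$, the equations $c=b$, $u={\rm const}$ (or their barred versions) fiber $M$ into affine spaces of dimension $s$. Let $\sS_{b,x}\subset T_xM$ be the tangent space of the fiber through $x$. The lines in these affine spaces will be our minimal rational curves.

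\begin{proposition}\label{p.ruling}
Suppose that $M$ has a ruling of rank $s$ and defect $r\leq s-2$, and that a connected linear algebraic group $G$ acts on $M$ preserving every $F_k$. Then there are a nonsingular projective $G$-variety $X$ containing $M$ as an open subset, and a family $\sK$ of minimal rational curves on $X$, such that
\begin{itemize}
\item[(i)] the members of $\sK$ meeting $M$ are the closures of the lines in the above affine spaces; and
\item[(ii)] the VMRT at a general $x\in M$ is $\bigcup_{b\in\BP^1}\BP\sS_{b,x}$. It is irreducible and nonlinear of dimension $s$, and its general Gauss fibers have dimension $r$.
\end{itemize}
\end{proposition}

\begin{proof}
Introduce a variable $\Delta$ of degree 1 and form the graded ring
$$\widehat R=\bigoplus_{k\geq0}(A[c]\cap F_k)\Delta^k=\C[c,u][\Delta,\Delta v_1,\ldots,\Delta v_s].$$
By (1), $\Proj\widehat R$ and its barred version glue to a $\BP^s$-bundle $\sU\to\sN$, where $\sN$ is a nonsingular variety over $\BP^1$. The open set $\{\Delta\neq0\}\subset\sU$ is $\BP^1\times M$. We first extend the projection $\BP^1\times M\to M$ to a smooth morphism on $\sU$.

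By (2), $\delta=\Delta\partial$ is a locally nilpotent derivation of $\widehat R$ of degree 1. Its kernel is $\widehat A=\bigoplus_k(A\cap F_k)\Delta^k$, which is the same for both charts. Let $P=\delta h$ be a homogeneous element of $\widehat A$ of positive degree, with $h\in\widehat R$ homogeneous. As $\delta(h/P)=1$, the slice theorem (see \cite[Chapter 1]{Fr}) gives
$$\widehat R[P^{-1}]=\widehat A[P^{-1}][h/P],$$
a polynomial ring in one variable. So $\widehat A[P^{-1}]\cong\widehat R[P^{-1}]/(h)$ is finitely generated and smooth. The grading defines a free $\C^*$-action on $\Spec\widehat R[P^{-1}]$, hence also on its closed subvariety $\Spec\widehat A[P^{-1}]$. Passing to the quotients, we obtain a nonsingular affine variety $X_P$ and a smooth morphism
$$\{P\neq0\}\cap\Proj\widehat R\longrightarrow X_P.$$
Its relative tangent bundle is generated by $\delta$, regarded as a section of $T\sU\otimes\sO(1)$.

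By (3) and $\Delta=\delta c$, finitely many such open sets, taken in both charts, cover $\sU$. Choose a graded subalgebra $B\subset\widehat A$, generated by finitely many elements of positive degree, which contains $\Delta$ and the chosen elements $P$ and satisfies $B[P^{-1}]=\widehat A[P^{-1}]$ for each of them. We can take $B$ to be $G$-stable, because $G$ acts locally finitely on $A$. The $X_P$, including $X_\Delta=M$, are open subsets of the smooth locus of the projective variety $\Proj B$. Let $X\to\Proj B$ be a $G$-equivariant projective resolution which is an isomorphism over the smooth locus \cite[Chapter 3]{Ko}. We now have a smooth morphism
$$e:\sU\to X$$
extending the projection to $M$. The bundle ${\rm Ker}(\rd e)$ restricts to $\sO(-1)$ on the fibers of $\sU\to\sN$.

Next we study $Z_x=\bigcup_b\BP\sS_{b,x}$ for general $x\in M$. Identify $T_xM/\sS_{c,x}$ with $\C^{n-s}$ by the differentials of the $u_j$. If $y(c)\in\sS_{c,x}$ is a local section, differentiating the equations $\rd u_j(y)=0$ in $c$ shows that $y'(c)\equiv-Jy(c)$ modulo $\sS_{c,x}$. So $Z_x$ has dimension $s$, and its affine tangent space at a general $y\in\sS_{c,x}$ is $\sS_{c,x}+\C Jy$. Within $\sS_{c,x}$, this space is constant exactly along $\C y+{\rm Ker}J$, which has dimension $r+1<s$. In particular, $Z_x$ is nonlinear. If a general Gauss fiber moved in the direction of $c$, the corresponding tangent space would contain $\sS_{b,x}$ for infinitely many $b$, hence for all $b$, and $Z_x$ would be linear. So the general Gauss fibers have dimension $r$.

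Finally, let $\ell$ be a line in a fiber of $\sU\to\sN$, not contained in $\{\Delta=0\}$. The morphism $e|_\ell$ is birational onto its image. The bundle $T\sU|_\ell$ is nef of degree $s+1$, so its quotient $e^*TX|_\ell$ is nef of degree $s+2$. The curves $e(\ell)$ thus form a connected family of free curves. They lie in one component $\sK$ of ${\rm RatCurves}(X)$, with $\dim\Univ_\sK=n+s$.

The projective bundle $\BP\sS$ over $\BP^1\times M$ parametrizes these lines with a marked point in $M$, so there is a morphism $\BP\sS\to\mu^{-1}(M)$ over $M$. It is proper, since $\BP\sS\to M$ is proper. It is generically finite, since $\dim Z_x=s$. Both varieties are irreducible of dimension $n+s$, so it is surjective. Hence $\mu^{-1}(x)$ is projective for all $x\in M$, and (i) and (ii) follow.
\end{proof}

The next lemma is proved in Section \ref{s.system}.

\begin{lemma}\label{l.technical}
There exist an affine space $M$ with a ruling of rank $11$ and defect $1$, and a unipotent group acting simply transitively on $M$ and preserving every $F_k$.
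\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.main3}]
Take the product of $r$ copies of the space in Lemma \ref{l.technical}, with a common parameter $c$, and let $G$ be the product of the $r$ groups. The coordinates of the factors together define a ruling of rank $11r$ and defect $r$. Proposition \ref{p.ruling} gives (i).

Identify $M$ with $G$, and suppose that (ii) fails. Orbits of unipotent groups in $M$ are closed. So a general line through the identity, with its affine parameter $w$ and initial velocity $v$, is the curve $w\mapsto\exp(wv)$. By continuity this holds for all lines through the identity. Lemma \ref{l.exp} with $E=\exp$ shows that the tangent morphism is an immersion. By Lemma \ref{l.zak}, this contradicts $r\geq1$.
\end{proof}

\section{A ruling of defect one}\label{s.system}

We construct a model over each chart of $\BP^1$ and then glue the two models. Consider eleven variables
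$$v=(\lambda_i,\ y_q,\ z_{iq}),\qquad i\in\{0,1\},\quad q\in\{\lambda_0^2,\lambda_0\lambda_1,\lambda_1^2\},$$
of {\em weights} $1,2,3$ respectively, and the differential equations
\begin{equation}\label{e.system}
\partial\lambda_i=0,\qquad\partial y_q=q,\qquad\partial z_{iq}=\lambda_iy_q.
\end{equation}
Put $\eta=\lambda_1+c\lambda_0$, so that $\partial\eta=\lambda_0$. The defect will come from the absence of $\lambda_0$ in the module $D$ below. The variables $y_q$ and $z_{iq}$ are needed for condition (3) of Definition \ref{d.ruling}.

\begin{definition}\label{d.system}
Let $\Lambda$ be a domain containing $\C[c]$, with a derivation $\partial$ extending $\rd/\rd c$. A {\em system} over $\Lambda$ is a polynomial ring $R=F_0[v]$ together with an extension of $\partial$ to $R$, subject to the following conditions. The ring $F_0$ is a polynomial ring over $\Lambda$ in finitely many variables of positive weight, and $\Lambda$ has weight 0. The derivation preserves weights and satisfies (\ref{e.system}) and
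$$\partial F_0\subset D:=F_0+F_0\eta+\sum F_0y_q+\sum F_0z_{iq}.$$
We write $F_k$ for the elements of degree at most $k$ in $v$. Then $F_1=D\oplus F_0\lambda_0$ and $\partial F_k\subset F_{k+1}$.
\end{definition}

\begin{lemma}\label{l.system}
The following hold in any system.
\begin{itemize}
\item[(i)] If $\alpha\in D$ and $\partial\alpha\in D$, then $\alpha\in F_0$.
\item[(ii)] Every element of $F_2$ of weight at most $3$ lies in $\partial D+D$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $\alpha=f+g\eta+\sum b_qy_q+\sum a_{iq}z_{iq}$ with coefficients in $F_0$. Regard $\partial\alpha$ as a polynomial over $F_0$ in $\lambda_0,\eta,y,z$. The coefficient of the linear monomial $\lambda_0$ is $g$, so $g=0$. The quadratic part of $\partial\alpha$ at $y=z=0$ is then $\sum b_qq$, so all $b_q$ vanish. Its quadratic part at $z=0$ is then $\sum a_{iq}\lambda_iy_q$, so all $a_{iq}$ vanish.

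For (ii), it suffices to treat the left-hand sides of the identities
\begin{equation}\label{e.parts}
\begin{aligned}
f\lambda_iy_q&=\partial(fz_{iq})-(\partial f)z_{iq},\\
fq&=\partial(fy_q)-(\partial f)y_q,\\
f\lambda_0&=\partial(f\eta)-(\partial f)\eta,
\end{aligned}
\end{equation}
where $f\in F_0$ has weight $0$, at most $1$, and at most $2$, respectively. In these three cases $\partial f$ lies in $\Lambda$, in $F_0+\Lambda\eta$, and in $F_0+F_0\eta+\sum\Lambda y_q$. So, modulo $D$, the last term of each identity is a sum of terms of the kinds treated in the lines above it.
\end{proof}

\begin{proposition}\label{p.local}
There is a system $R^+$ over $\C[c]$ with the following properties.
\begin{itemize}
\item[(i)] $R^+=A^+[c]$, where $A^+={\rm Ker}\,\partial$ is a polynomial ring on homogeneous generators of positive weight. Moreover, $\eta$, $y_q$ and $z_{iq}$ lie in $\partial F_0$.
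\item[(ii)] A unipotent group $G^+$ acts simply transitively on $\Spec A^+$. It preserves $F_0$ and $D$, and adds constants to $\lambda_0$ and $\lambda_1$.
\item[(iii)] For each point of $\Spec R^+$ with $v\neq0$, there is $P\in A^+$ which is nonzero at this point, is homogeneous of some degree $k>0$ in $v$, and lies in $\partial F_{k-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
Define a second grading, the {\em size}, by
$$|c|=|\lambda_0|=1,\quad|\lambda_1|=2,\quad|y_q|=|q|+1,\quad|z_{iq}|=|\lambda_iy_q|+1.$$
Then $\eta$ is homogeneous, and $\partial$ lowers the size by 1. Start with $F_0=\C[c]$ and proceed as follows for $j=1,\ldots,20$ in turn. As long as some bihomogeneous $\alpha\in D$ of size $j$ is not in $\partial F_0$, adjoin to $F_0$ a variable $u$ with $\partial u=\alpha$, of size $j+1$ and of the same weight as $\alpha$. This creates no new elements of size at most $j$, so the process stops. The new variables have positive weight, because $\C[c]=\partial\C[c]$. In the resulting system $R^+$,
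\begin{equation}\label{e.exact}
\mbox{every element of $D$ of size at most $20$ lies in $\partial F_0$.}
\end{equation}

The derivation $\partial$ is locally nilpotent and $\partial c=1$. So $R^+=A^+[c]$ and $A^+\cong R^+/(c)$, which gives (i).

\medskip
To prove (ii), we first check that $F_0\cap A^+=\C$, by induction on the number of adjoined variables. Let $u$ be the last one. If $\partial(f_mu^m+f_{m-1}u^{m-1}+\cdots)=0$ with $m\geq1$ and $f_m\neq0$, then $f_m\in\C$ and $mf_m\partial u=-\partial f_{m-1}$. This contradicts the choice of $u$. Together with Lemma \ref{l.system} (i), we get $D\cap A^+=\C$.

Let $G^+$ be the group of $\C[c]$-algebra automorphisms $g$ of $R^+$ which commute with $\partial$, preserve $F_0$ and $D$, and change each variable by terms of smaller weight and smaller size. It is a unipotent algebraic group acting on $A^+$. We claim that the constant terms of the polynomials $g(\xi)$, for all variables $\xi$ other than $c$, can be prescribed arbitrarily and determine $g$. As the values of these variables at $c=0$ are coordinates on $\Spec A^+$, this will prove (ii).

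Define $g$ on the variables in the order $\lambda,y,z$, followed by the adjoined ones. Each $g(\lambda_i)$ must be $\lambda_i$ plus the prescribed constant, and then $g(\eta)\in D$. For a later variable $\xi$, the element $g(\partial\xi)-\partial\xi$ is already defined. Its terms have smaller weight and size than $\partial\xi$. If $\xi$ is $y_q$ or $z_{iq}$, this element lies in $F_2$, so by Lemma \ref{l.system} (ii) and (\ref{e.exact}) it equals $\partial\alpha$ for some $\alpha\in D$. If $\xi$ is an adjoined variable, the element lies in $D$, so by (\ref{e.exact}) it equals $\partial\alpha$ for some $\alpha\in F_0$. In both cases $\alpha$ is unique up to a constant, and its terms have smaller weight and size than $\xi$. Put $g(\xi)=\xi+\alpha$, with the prescribed constant term. This proves the claim.

\medskip
For (iii), given $f$ homogeneous of degree $k$ in $v$, write $f\equiv0$ if $f\in\partial F_{k-1}$. This relation is preserved under multiplication by elements of $A^+$ that are homogeneous in $v$. By (\ref{e.system}), we have $\lambda_0^2\equiv0$ and $\lambda_1^2\equiv0$.

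Fix $q=\lambda_j\lambda_l$ and choose a bihomogeneous $Y\in F_0$ with $\partial Y=y_q$. For $q'=\lambda_{j'}\lambda_{l'}$, the elements
$$\zeta_{iq}=z_{iq}-\lambda_iY,\qquad Q_{qq'}=y_qy_{q'}-\lambda_jz_{lq'}-\lambda_{j'}z_{l'q}$$
are killed by $\partial$. Since $|Y|\leq6$ and each variable $z$ has size at most $8$, (\ref{e.exact}) gives $zY^m\equiv0$ for every such $z$ and $0\leq m\leq2$. Combining this with the expansion of $\partial(y_{q'}Y^{m+1})$, we obtain
\begin{equation}\label{e.rel}
\zeta_{iq}Y^m\equiv-\lambda_iY^{m+1},\qquad q'Y^{m+1}\equiv-(m+1)Q_{qq'}Y^m\qquad(0\leq m\leq2).
\end{equation}
Taking $q'=q$ and $m=0$ gives $Q_{qq}\equiv-qY\equiv\lambda_j\zeta_{lq}$. So
$$P_q:=Q_{qq}-\lambda_j\zeta_{lq}\equiv0.$$
Now take $q'=\lambda_i^2$ and abbreviate $\lambda=\lambda_i$, $\zeta=\zeta_{iq}$, $Q=Q_{qq'}$. Then (\ref{e.rel}) gives both
$$\zeta^3\equiv\zeta\lambda^2Y^2\equiv-2\zeta QY\qquad\mbox{and}\qquad\zeta^3\equiv-\lambda^3Y^3\equiv3\lambda QY^2\equiv-3\zeta QY.$$
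Therefore $\zeta_{iq}^3\equiv0$.

On $\lambda_0=\lambda_1=0$, we have $P_q=y_q^2$ and $\zeta_{iq}^3=z_{iq}^3$. So the elements $\lambda_i^2$, $P_q$ and $\zeta_{iq}^3$ of $A^+$ have no common zero with $v\neq0$.
\end{proof}

Write $u$ for the list of adjoined variables, so that $R^+=\C[c,u,v]$. Let $R^-=A^-[\bar c]=\C[\bar c,\bar u,\bar v]$ be a second copy, with derivation $\bar\partial$ and group $G^-$. We shall glue the two copies along $\bar\eta=c^N\eta+{\rm const}$, for a large integer $N$. To keep the orders of the poles independent of $N$, we first treat $N$ and $c^N$ as indeterminates.

\begin{notation}\label{n.glue}
Put $\Lambda=\C[c^{\pm1},\nu,t^{\pm1}]$, with $\partial\nu=0$ and $\partial t=\nu t/c$. Put $A=A^+\otimes A^-$ and
$$R=\Lambda\otimes A=\Lambda[u,v,\bar u,\bar v],$$
with $\bar c=1/c$ and $\bar\partial=-c^2\partial$. Besides the weight, $R$ has a grading which we call the {\em index}. It equals the weight on $R^+$, it is $0$ on $R^-$ and on $\nu$, and $t$ has index $-1$. The derivation $\partial$ preserves both gradings.
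\end{notation}

\begin{proposition}\label{p.glue}
There are eleven elements $\ell\in R$, homogeneous for both gradings and of index $0$, such that $F_0=\Lambda[u,\bar u,\ell]$ makes $R=F_0[v]$ a system over $\Lambda$, and
\begin{itemize}
\item[(i)] the elements $\bar v$ also form a basis of the $F_0$-module $F_1/F_0$;
\item[(ii)] the group $G^+\times G^-$ preserves every $F_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Start with the system $\Lambda[u,v]$, and adjoin to its ring $F_0$ the elements
\begin{equation}\label{e.ell}
\ell_0=\bar\lambda_0+c^2t\lambda_0-(\nu+2)ct\eta,\qquad\ell_1=\bar\eta-t\eta.
\end{equation}
Using $\partial\bar\eta=-c^{-2}\bar\lambda_0$, we compute
$$\partial\ell_0=-(\nu+1)(\nu+2)t\eta,\qquad\partial\ell_1=-c^{-2}\ell_0-2(\nu+1)c^{-1}t\eta.$$
So we obtain a system on $\Lambda[u,v,\bar\lambda_0,\bar\lambda_1]$, in which $\bar\eta\in D$ and $\bar\lambda_i\in F_1$.

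In this system $\partial\bar y_q=-c^{-2}\bar q$ is an element of $F_2$ of weight 2. By Lemma \ref{l.system} (ii), it equals $\partial\alpha+\beta$ with $\alpha,\beta\in D$, which we may take of weight 2 and index 0. Adjoin the three elements $\ell=\bar y_q-\alpha$ to $F_0$. As $\partial\ell=\beta$, we again have a system, and now $\bar y_q\in D$. Apply the same argument to $\partial\bar z_{iq}=-c^{-2}\bar\lambda_i\bar y_q$, and adjoin the six resulting elements $\ell=\bar z_{iq}-\alpha$. Finally adjoin the variables $\bar u$. Their derivatives lie in $D$, because $\bar\eta$, $\bar y_q$ and $\bar z_{iq}$ do. This gives the system on $R$.

For (i), put $\bar D=F_0+F_0\bar\eta+\sum F_0\bar y_q+\sum F_0\bar z_{iq}\subset D$. By (\ref{e.ell}), the modules $\bar D$ and $D$ agree in weight at most 1, and $F_1=D+F_0\bar\lambda_0$. Suppose that they agree in weights less than $j$, where $j=2$ or $3$. Then the part of $F_2$ of weight $j$ is spanned modulo $D$ by elements $f\bar\lambda_i\bar y_q$, $f\bar q$ and $f\bar\lambda_0$, with $f\in F_0$ of weight less than $j$. For such $f$ we have $\bar\partial f\in\bar D$. So the barred versions of (\ref{e.parts}) show, exactly as before, that this part of $F_2$ is contained in
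$$\bar\partial\bar D+D=\partial\bar D+D.$$
Hence, for any $\alpha\in D$ of weight $j$, there is $\bar\alpha\in\bar D$ with $\partial(\alpha-\bar\alpha)\in D$. Lemma \ref{l.system} (i) gives $\alpha\in\bar\alpha+F_0\subset\bar D$. We conclude that $\bar D=D$. So the eleven elements $\bar v$ generate the free module $F_1/F_0$ of rank eleven, and they form a basis.

For (ii), let $g\in G^+\times G^-$. By Proposition \ref{p.local} (ii), it maps $u$ and $\bar u$ into $F_0$, maps $\eta,y,z$ and their barred versions into $D$, and changes $\ell_0$ and $\ell_1$ by elements of $\Lambda$. Let $\ell$ have weight 2 or 3. The elements $\alpha$ and $\beta$ used to define it involve only those $\ell$ of lower weight. By induction on the weight, $g(\alpha)$ and $g(\beta)$ lie in $D$. So $g(\ell)\in D$ and $\partial g(\ell)=g(\beta)\in D$, and Lemma \ref{l.system} (i) gives $g(\ell)\in F_0$. Thus $g$ preserves $F_0$ and $F_1$, hence every $F_k$.
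\end{proof}

\begin{proof}[Proof of Lemma \ref{l.technical}]
Let $w^\pm=(w^\pm_j)$ be homogeneous generators of the polynomial rings $A^\pm$, so that $R=\Lambda[u,v,w^-]$. Let $\widehat w_j^-$ be the image of $w_j^-$ under the $F_0$-algebra retraction $R=F_0[v]\to F_0$ which kills $v$. Since the retraction is surjective,
$$F_0=\Lambda[u,\widehat w^-].$$
The difference $\widehat w_j^--w_j^-$ lies in the ideal $(v)$, has index $0$, and has the same weight as $w_j^-$. Expand it as a polynomial in $u,v,w^-$ over $\Lambda$. Every monomial contains a variable $v$. So it contains a positive power of $t$, and it involves only those $w_i^-$ whose weight is smaller than that of $w_j^-$.

By Proposition \ref{p.glue} (i), we also have $R=F_0[\bar v]$, and the degree in $\bar v$ defines the same filtration $F_k$. Repeat the argument with the retraction which kills $\bar v$, using the grading given by weight minus index. For this grading $R^+$ has degree 0 and $t$ has degree 1. We obtain $F_0=\Lambda[\bar u,\widehat w^+]$. Every monomial of $\widehat w_j^+-w_j^+$, in the variables $\bar u,\bar v,w^+$, contains a negative power of $t$ and involves only $w_i^+$ of smaller weight.

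Now specialize $\nu=N$ and $t=c^N$, which is compatible with $\partial$. For $N$ large, all $\widehat w_j^-$ lie in $A[c]$ and all $\widehat w_j^+$ lie in $A[\bar c]$. The substitutions $w_j^\pm\mapsto\widehat w_j^\pm$ are triangular, so
$$A[c]=\C[c,(u,\widehat w^-),v],\qquad A[\bar c]=\C[\bar c,(\bar u,\widehat w^+),\bar v].$$
These presentations define a ruling of rank 11 on $M=\Spec A$. Indeed, conditions (1) and (2) of Definition \ref{d.ruling} follow from Proposition \ref{p.glue}, and condition (3) follows from Proposition \ref{p.local} (iii) applied to $R^+$ and $R^-$.

The space $\partial F_0$ is contained in $D$ and contains the ten elements $\eta,y_q,z_{iq}$. So $J$ has rank 10 and the defect is 1. Finally, the unipotent group $G^+\times G^-$ acts simply transitively on $M=\Spec A^+\times\Spec A^-$, and it preserves every $F_k$ by Proposition \ref{p.glue} (ii).
\end{proof}

\begin{thebibliography}{HM04}

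\bibitem[BF]{BF} M. Brion and B. Fu, Minimal rational curves on wonderful group compactifications. J. \'Ec. polytech. Math. 2 (2015), 153--170.

\bibitem[BKP]{BKP} M. Brion, S. Kim and N. Perrin, Minimal rational curves on complete symmetric varieties. arXiv:2303.03013.

\bibitem[CD]{CD} C. Casagrande and S. Druel, Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds. Int. Math. Res. Not. 2015, 10756--10800.

\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds. Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem[Fr]{Fr} G. Freudenburg, {\em Algebraic theory of locally nilpotent derivations}. Encyclopaedia Math. Sci. 136, Springer, 2006.

\bibitem[Hw01]{Hw01} J.-M. Hwang, Geometry of minimal rational curves on Fano manifolds. ICTP Lect. Notes 6 (2001), 335--393.

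\bibitem[HK]{HK} J.-M. Hwang and H. Kim, Varieties of minimal rational tangents on Veronese double cones. Algebr. Geom. 2 (2015), 176--192.

\bibitem[HL]{HL} J.-M. Hwang and Q. Li, Minimal rational curves on equivariant compactifications of symmetric spaces. arXiv preprint, December 2025.

\bibitem[HM01]{HM01} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1. J. Math. Pures Appl. 80 (2001), 563--575.

\bibitem[HM04]{HM04} J.-M. Hwang and N. Mok, Birationality of the tangent map for minimal rational curves. Asian J. Math. 8 (2004), 51--63. Statements are numbered as in arXiv:math/0304101.

\bibitem[Ke]{Ke} S. Kebekus, Families of singular rational curves. J. Algebraic Geom. 11 (2002), 245--256.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\em Foundations of differential geometry}, Vol. II. Interscience, 1969.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Lectures on resolution of singularities}. Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

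\bibitem[KR]{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces. Amer. J. Math. 93 (1971), 753--809.

\bibitem[Za]{Za} F. L. Zak, {\em Tangents and secants of algebraic varieties}. Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
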